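\documentclass{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{observation}[lemma]{Observation}

\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\fan}{fan}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}

\begin{document}
\title{Connectivity Conditions for Pebbling of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A pebbling move on a graph takes two pebbles off a vertex and puts one
pebble on a neighbor. A graph with $n$ vertices is of Class~0 if, from every
distribution of $n$ pebbles, such moves can bring a pebble to any chosen
vertex. Czygrinow, Hurlbert, Kierstead and Trotter showed that there is a
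least number $k(d)$ for which every $k(d)$-connected graph of diameter at most
$d$ is of Class~0, and placed it between $2^d/d$ and $2^{2d+3}$. In this paper
we determine its order of magnitude: $k(d)=\Theta(2^d/d)$. This is a corollary
of a necessary and sufficient condition for a distribution of at least $n$
pebbles on a highly connected graph to cover a weight function of bounded
size. We also show that the least connectivity forcing an $n$-vertex graph to
be of Class~0 is $n/(\log_2 n+O(1))$.
\end{abstract}

\section{Introduction}

Let pebbles be distributed over the $n$ vertices of a connected graph $G$. A
player may repeatedly take two pebbles from a vertex, discard one, and put the
other on a neighboring vertex. The pebbling number $\pi(G)$, introduced by
Chung~\cite{chung}, is the least number of pebbles that lets the player reach
any prescribed vertex, wherever the pebbles start. Always $\pi(G)\ge n$, and
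$G$ is said to be of Class~0 when equality holds. The survey~\cite{survey}
describes the subject and its origin in number theory.

Clarke, Hochberg and Hurlbert~\cite{chh} proved that $3$-connected graphs of
diameter two are of Class~0. They conjectured that for each $d$ there is a
least number $k(d)$ such that all $k(d)$-connected graphs of diameter at most
$d$ are of Class~0. Czygrinow, Hurlbert, Kierstead and Trotter~\cite{chkt}
confirmed this with the bound $k(d)\le 2^{2d+3}$, and gave a lower bound of
$2^d/d$. Their theorem has been applied to random graphs, Kneser graphs, graphs
of large girth and Graham's Conjecture~\cite{girth,chkt,survey}. To our
knowledge, the exponential gap between the two bounds has remained open.

In this paper we close the gap up to a constant factor, proving that
\[ k(d)=\Theta(2^d/d). \]
We work in the setting of weighted cover pebbling, due to Crull et
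al.~\cite{crull}, where the player must leave at least $W(v)$ pebbles on each
vertex $v$. Our principal result says that if $W$ has bounded size and the
connectivity is a large enough multiple of $2^d/d$, then a distribution of at
least $n$ pebbles covers $W$ on $G$ exactly when it does so on the complete
graph.

The approach has features in common with Vuong and Wyckoff's proof~\cite{vw} of the Stacking
Theorem for positive weight functions, a theorem found independently by
Sj\"ostrand~\cite{sj}. They use the fact that two spare pebbles will push a
pebble along a path of occupied vertices of any length. They then divide the
graph into cells around the vertices with spare pebbles, and so reduce an
arbitrary distribution to the case of a single stack. In their argument the
positivity of $W$ keeps the needed paths occupied. Our weight functions vanish
almost everywhere, and we obtain occupied paths from connectivity, as was done
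in~\cite{chkt}. Along these paths we collect a constant fraction of the spare
pebbles into large stacks, and we send the stacks toward the target. Using
cells bounded by small separators, we show that a typical stack passes close
to many `terminals' (the vertices that obstruct our paths) at each of
$\Omega(d)$ stages of its journey. Hence many stacks pass close to one
terminal, where they can be combined. The number of stages accounts for the
factor $d$.

\section{Preliminaries}

This section fixes our terms and introduces a fractional way of recording
pebbling moves. Throughout, $G$ is a finite simple connected graph with vertex
set $V$ and $n=|V|$, and $\dist$ denotes distance in $G$.

\begin{definition}
A \emph{distribution}, or \emph{weight function}, is a function $D$ from $V$
to the nonnegative integers. Its \emph{size} is $|D|=\sum_v D(v)$. We write
$\one_S$ for the indicator function of $S\subseteq V$, and $\one_v$ for
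$\one_{\{v\}}$. For a positive integer $s$, a \emph{stack of size $s$} is a
distribution $s\one_v$. In a sum of stacks, several stacks may stand on the
same vertex.
\end{definition}

\begin{definition}
We say that $D$ \emph{covers} $W$ if some sequence of pebbling moves leads
from $D$ to a distribution $D'\ge W$. The least $t$ such that every
distribution of size $t$ covers $W$ is denoted $\Phi_W(G)$. Thus
$\pi(G)=\max_r\Phi_{\one_r}(G)$.
\end{definition}

\begin{definition}
The \emph{value} of $D$ relative to $W$ is
\[ A_W(D)=\sum_{v:\,D(v)>W(v)}\left\lfloor\frac{D(v)-W(v)}{2}\right\rfloor
-\sum_{v:\,D(v)<W(v)}\bigl(W(v)-D(v)\bigr). \]
\end{definition}

The remaining definitions refer to a fixed partition $V=T\cup R$. We call the
vertices of $T$ \emph{terminals} and those of $R$ \emph{relays}. Each relay
should be thought of as holding one pebble in reserve, which is not counted in
the distributions under discussion.

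\begin{definition}
A \emph{route} is a walk with at least one edge whose interior vertices are
all relays. A \emph{fan} from a vertex $x$ to a set $U$ is a family of routes
from $x$ to $U\setminus\{x\}$ that are paths and pairwise share only $x$. The
largest size of such a fan is $\fan(x,U)$. For $F\subseteq R$, we denote by
$\partial F$ the set of relays outside $F$ with a neighbor in $F$, and by
$\Gamma(F)$ the set of terminals with a neighbor in $F$.
\end{definition}

\begin{definition}
For a positive integer $m$, let $G_m$ be the graph on $V$ in which two
distinct vertices are adjacent if they are adjacent in $G$ or are joined by
$m$ internally disjoint paths that are routes. Distance in $G_m$ is denoted
$\dist_m$.
\end{definition}

\begin{definition}
A \emph{plan} assigns nonnegative real \emph{masses} to finitely many routes.
Let $\out(v)$ and $\inn(v)$ be the total masses of the routes that start and
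end at $v$, respectively. The \emph{load} of a vertex is the total mass of the
routes having it as an interior vertex, counted with multiplicity. For
distributions $D$ and $D'$ we write $D\to_\lambda D'$ if there is a plan with
all loads at most $\lambda$ such that
\[ D(v)+\lfloor\inn(v)\rfloor-2\lceil\out(v)\rceil\ge D'(v)
\quad\text{for all } v\in V. \]
\end{definition}

\begin{observation}\label{obs}
The following hold.
\begin{enumerate}
\item If $D$ covers $W$, then $A_W(D)\ge0$.
\item If $D\to_\lambda D'$ and $D'\to_\mu D''$, then $D\to_{\lambda+\mu}D''$.
If $D\to_\lambda D'$ and $E\to_\mu E'$, then $D+E\to_{\lambda+\mu}D'+E'$.
\item If $D$ covers $D'$, then $D\to_0D'$. If $D$ covers $D'$ on $G_m$ using
$j$ moves, then $D\to_{j/m}D'$.
\item If $0<\lambda\le1$, then
$2\cdot\one_U\to_\lambda\lfloor\lambda\fan(x,U)\rfloor\one_x$.
\item If $G$ is $k$-connected and $|T|>k$, then $\fan(x,T)\ge k$ for all
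$x\in V$.
\end{enumerate}
\end{observation}

For property 1, a move lowers the contribution of its source to $A_W$ by at
least one, and raises that of its destination by at most one. For property 2,
add the plans and use that the floor is superadditive and the ceiling
subadditive. For property 3, represent a move by mass $1$ on an edge, or by
mass $1/m$ on each of $m$ internally disjoint routes. For property 4, reverse
the routes of a largest fan and give each mass $\lambda$. Property 5 is the
fan form of Menger's theorem.

\section{Principal Result}

Here we prove that the converse of property 1 holds for large distributions on
highly connected graphs. We begin by turning plans into pebbling moves.

\begin{lemma}\label{round}
If $D\to_1D'$, then $D+\one_R$ covers $D'$.
\end{lemma}
\begin{proof}
Form a network with a node $*$ and two nodes $v^-,v^+$ for each $v\in V$. Its
arcs are $(*,v^+)$, $(v^-,*)$ and $(v^-,v^+)$ for each $v$, and $(u^+,v^-)$ for
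each ordered pair of adjacent vertices. A route $v_0,\ldots,v_l$ gives the
closed walk $*,v_0^+,v_1^-,v_1^+,\ldots,v_l^-,*$. So the plan gives a
circulation whose values on the first three kinds of arc are $\out(v)$,
$\inn(v)$ and the load of $v$. By the integrality theorem for network flows,
the value on each arc can be rounded up or down so as to give an integer
circulation. Let $a(v)$, $b(v)$ and $c(v)$ be the rounded values on these three
arcs. Then $c(v)\le\one_R(v)$.

Take as many moves from $u$ to $v$ as the rounded value on $(u^+,v^-)$. There
are $b(v)+c(v)$ moves into $v$ and $a(v)+c(v)$ moves out of it. Starting from
$D+\one_R$, the final count of pebbles on $v$ would be
\[ D(v)+\one_R(v)+b(v)-2a(v)-c(v)\ge D'(v). \]
Deleting a directed cycle of moves does not lower any final count, so we may
assume that there is no such cycle. Order the vertices so that every move goes
forward, and perform the moves out of each vertex in turn. A vertex receives
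all of its pebbles before it sends any, and its final count is nonnegative.
Hence every move is legal.
\end{proof}

Fans from different vertices may overlap heavily. The next lemma removes the
overlap by cutting routes short at a small set of vertices.

\begin{lemma}\label{shorten}
Let $q>0$, and let a family of $M$ routes be given, each a path ending at a
terminal. There are a set $P\supseteq T$ with $|P|\le|T|+3M/q$ and a subfamily
of at least $M/4$ routes with the following property. If each route of the
subfamily is stopped at its first noninitial vertex in $P$, then no vertex is
interior to more than $2q$ of the resulting routes.
\end{lemma}
\begin{proof}
Given $y\in[0,1]^R$, extend it by $y=1$ on $T$. For a route
$Q=v_0,\ldots,v_l$ of the family and $1\le i\le l$, put
\[ \sigma_Q(v_i)=\prod_{0<j<i}\bigl(1-y(v_j)\bigr). \]
Since $y(v_l)=1$, we have $\sum_{i=1}^l y(v_i)\sigma_Q(v_i)=1$. For a relay
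$v$, let $S_y(v)$ be the sum of $\sigma_Q(v)$ over the routes $Q$ to which $v$
is interior. By Brouwer's theorem, the continuous map of $[0,1]^R$ to itself
that replaces each $y(v)$ by
\[ \min\{1,\max\{0,\,y(v)+S_y(v)-q\}\} \]
has a fixed point $y$. There $y(v)>0$ implies $S_y(v)\ge q$, and $y(v)<1$
implies $S_y(v)\le q$. In particular,
\[ q\sum_{v\in R}y(v)\le\sum_{v\in R}y(v)S_y(v)\le M. \]

Put each vertex $v$ in $P$ independently with probability $y(v)$. Call $Q$
\emph{good} if its first noninitial vertex $v_i$ in $P$ has
$\sigma_Q(v_i)\ge1/2$. As $\sigma_Q(v_i)$ is the probability that $P$ misses
$v_1,\ldots,v_{i-1}$, each route is good with probability at least $1/2$. If
$Z$ is the number of good routes, then $Z-\frac q4|P\setminus T|$ has
expectation at least $M/4$. Fix an outcome of positive probability in which it
is at least $M/4$. Then $Z\ge M/4$, and $Z\le M$ gives
$|P\setminus T|\le3M/q$.

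A vertex $v$ interior to a stopped good route is not in $P$, so $y(v)<1$ and
$S_y(v)\le q$. Each such route contributes at least $1/2$ to $S_y(v)$, so there
are at most $2q$ of them.
\end{proof}

We can now replace small stacks by much larger ones, while keeping a fraction
of the pebbles that does not depend on the sizes involved.

\begin{lemma}\label{stack}
For all $\gamma,\lambda\in(0,1]$ there is
$\delta=\delta(\gamma,\lambda)\in(0,1]$ with the following property. Let $G$ be
$k$-connected, let $|T|>k$, and let $D$ be a sum of stacks of even size $s$
with $|D|\ge\gamma|T|$. If $s'$ is an integer with
$s\le s'\le\delta\sqrt{ks}$, then $D\to_\lambda D'$ for some sum $D'$ of stacks
of size $s'$ with $|D'|\ge\delta|D|$.
\end{lemma}
\begin{proof}
Let $N$ be the number of stacks in $D$, and set
\[ p=\frac{\gamma}{2400},\quad \mu=\frac{\lambda}{12},\quad
\delta=\frac{\mu\sqrt{\lambda p}}{6000},\quad
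g=\left\lceil\frac{800s'}{\mu s}\right\rceil,\quad q=32g. \]
Since $g\le1000s'/(\mu s)$, we have
\begin{equation}\label{small}
g^2s\le 10^6\delta^2k/\mu^2\le\lambda pk/32 .
\end{equation}
It follows that $pk\ge1$ and that $|T|\le Ns/\gamma\le kN/q$.

For each stack choose a fan of $k$ routes from its vertex to $T$, and apply
Lemma~\ref{shorten} to all $kN$ routes. We obtain a set $P$ with
$|P|\le4kN/q$ and at least $kN/4$ stopped routes, which we call \emph{legs}.
No vertex of $P$ is interior to a leg, and the legs of one stack have distinct
ends. For each $z\in P$, divide the legs ending at $z$ into \emph{blocks} of
exactly $g$ legs, discarding fewer than $g$. At least $kN/4-g|P|\ge kN/8$ legs
remain, and the legs in a block belong to $g$ different stacks.

\emph{Mark} each vertex of $P$ with probability $p$, and make each stack a
\emph{center} with probability $1/g$, all independently. Call a leg
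\emph{active} if its end is marked, its block contains a leg of a center, and
at most $2pk$ other legs of its stack have marked ends. These three events are
independent. The second has probability $1-(1-1/g)^g\ge1/2$, and the third has
probability at least $1/2$ by Markov's inequality. So each leg is active with
probability at least $p/4$. Also, each stack has at most $2pk+1\le3pk$ active
legs.

In every block containing a leg of a center, choose one such leg and call its
reversal the \emph{exit} of the block. Put $\omega=s/(6pk)$, and let
$\theta(z)$ be $\omega$ times the number of active legs ending at $z$. We build
a plan by treating each active leg, with end $z$, as follows.
\begin{enumerate}
\item[(a)] If $\theta(z)\ge6$, add mass $\omega$ to the leg and mass
$\mu\omega$ to the exit of its block.
\item[(b)] If $\theta(z)<6$ and $z$ is a relay, add mass $\mu\omega$ to the
route formed by the leg followed by the exit of its block.
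\item[(c)] If $\theta(z)<6$ and $z$ is a terminal, do nothing.
\end{enumerate}
A relay in $P$ receives load only from (b), and this load is at most
$6\mu\le\lambda$. Each leg is traversed, in one direction or the other, by mass
at most $\omega+g\mu\omega\le2g\omega$. So by \eqref{small} a relay outside $P$
has load at most
\[ 2q\cdot2g\omega=\frac{128g^2s}{6pk}\le\lambda . \]

A vertex may play several roles in this plan. As in property 2 of
Observation~\ref{obs}, we may count pebbles for each role separately. A stack
sends out mass at most $3pk\omega=s/2$, which its $s$ pebbles pay for. A vertex
$z$ in case (a) pays for what it sends from what it receives, since
$\lfloor\theta\rfloor\ge2\lceil\mu\theta\rceil$ for $\theta\ge6$. A center
receiving mass $x$ through exits gains $\lfloor x/s'\rfloor$ stacks of size
$s'$, which hold at least $x-s'$ pebbles. Let $D'$ be the sum of these new
stacks. Then $D\to_\lambda D'$.

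If there are $Z_1$ active legs, $Z_2$ marked terminals and $Z_3$ centers, then
$|D'|\ge\mu(\omega Z_1-6Z_2)-s'Z_3$. The expectation of the right side is at
least
\[ \mu\left(\frac{Ns}{192}-\frac{Ns}{400}\right)-\frac{\mu Ns}{800}
\ge\frac{\mu Ns}{800}\ge\delta|D|, \]
so some outcome gives the required $D'$.
\end{proof}

The next two lemmas will show that a typical stack is close in $G_m$ to many
terminals. The first divides the relays into cells.

\begin{lemma}\label{cells}
Let $U$ be a nonempty set of relays, $Y$ a set of terminals, and $a$ a positive
integer. Suppose that $\fan(u,U)<a$ for all $u\in U$, and $\fan(y,U)\le b$ for
all $y\in Y$. Then there is a set $F\subseteq R$ meeting $U$ such that
\[ |\partial F|<a\quad\text{and}\quad
|\Gamma(F)\cap Y|\le 2ab\,|Y|/|U| . \]
\end{lemma}
\begin{proof}
By Menger's theorem, for each $u\in U$ there is a set
$S_u\subseteq R\setminus\{u\}$ with $|S_u|<a$ that meets every path in $G[R]$
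from $u$ to $U\setminus\{u\}$. Join $u,u'\in U$ when $u'\in S_u$ or
$u\in S_{u'}$. This graph on $U$ has average degree at most $2(a-1)$, so by
Tur\'an's theorem it has an independent set $U'$ with $|U'|\ge|U|/(2a)$.

Call $F\subseteq R$ \emph{admissible} for $u\in U'$ if $u\in F$ and
$F\cup\partial F$ contains no other vertex of $U'$. The component of $u$ in
$G[R]-S_u$ is admissible, and its boundary lies in $S_u$. Let the \emph{cell}
$F_u$ be an admissible set with $|\partial F_u|$ least and, subject to this,
$|F_u|$ least. Then $|\partial F_u|<a$. Also $G[F_u]$ is connected, for
otherwise the component of $u$ would be a better choice.

We claim that the cells are disjoint. Let $A=F_u$ and $B=F_{u'}$ with
$u\ne u'$. The sets $A'=A\setminus(B\cup\partial B)$ and
$B'=B\setminus(A\cup\partial A)$ are admissible for $u$ and $u'$ respectively,
and
\[ \partial A'\subseteq(\partial A\setminus B)\cup(A\cap\partial B),\qquad
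\partial B'\subseteq(\partial B\setminus A)\cup(B\cap\partial A). \]
Hence $|\partial A'|+|\partial B'|\le|\partial A|+|\partial B|$. By the choice
of the cells, $|\partial A'|=|\partial A|$ and then $A'=A$. This proves the
claim.

Since the cells are disjoint and connected, a terminal with neighbors in $f$
cells has a fan of size $f$ to $U$. Therefore
$\sum_{u\in U'}|\Gamma(F_u)\cap Y|\le b|Y|$, and some cell has the required
properties.
\end{proof}

\begin{lemma}\label{descent}
Let $G$ be $k$-connected, let $|T|>k$, and let $m,j$ be positive integers with
$(2j+1)m\le k/4$. Suppose that $v\in F\subseteq R$, that $|\partial F|\le m$,
and that fewer than $k/4$ terminals $z$ satisfy $\dist_m(v,z)\le2j$. Then
\[ |\Gamma(F)|\ge\left(\frac{k}{16m^2}\right)^j. \]
\end{lemma}
\begin{proof}
Let $\Lambda=\{z\in T:\dist_m(v,z)\le2j\}$. Starting with $v_0=v$ and $F_0=F$,
we construct $v_i\in F_i\subseteq R$ for $0\le i\le j$ such that, with
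$Y_i=\Gamma(F_i)\setminus\Lambda$,
\[ \dist_m(v,v_i)\le2i,\qquad|\partial F_i|\le(2i+1)m,\qquad
|Y_i|\le(16m^2/k)^i\,|\Gamma(F)| . \]
Given $v_i$ and $F_i$, take a fan of $k$ routes from $v_i$ to $T$, and discard
those that meet $\partial F_i$ or end in $\Lambda$. At least $k/2$ remain. Each
lies in $F_i$ except for its end, which is in $Y_i$. In particular
$Y_i\ne\emptyset$, and for $i=j$ this proves the lemma.

Suppose now that $i<j$. Every $y\in Y_i$ has $\dist_m(v_i,y)>2$. So each
remaining route has an interior vertex $u$ with $\dist_m(v_i,u)=2$. Choose one
on each route, let $Q_u$ be the part of the route from $v_i$ to $u$, and let
$U\subseteq F_i$ be the set of chosen vertices. Then $|U|\ge k/2$.

Let $x\in U\cup Y_i$. As $\dist_m(v_i,x)\ge2$, Menger's theorem gives a set
$S\subseteq R\setminus\{v_i,x\}$ with $|S|<m$ that separates $v_i$ from $x$ in
$G[R\cup\{x\}]$. If a route in a fan from $x$ to $U$ ends at $u$, then either
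that route or $Q_u$ meets $S$. A vertex of $S$ lies on at most one route of the
fan and on at most one $Q_u$. Hence $\fan(x,U)<2m$.

Lemma~\ref{cells}, with $Y=Y_i$ and $a=b=2m$, now gives a set $F'\subseteq R$
and a vertex $v_{i+1}\in F'\cap U$ such that $|\partial F'|<2m$ and
$|\Gamma(F')\cap Y_i|\le16m^2|Y_i|/k$. Put $F_{i+1}=F_i\cap F'$. Then
$\partial F_{i+1}\subseteq\partial F_i\cup\partial F'$ and
$Y_{i+1}\subseteq\Gamma(F')\cap Y_i$, which completes the step.
\end{proof}

\begin{lemma}\label{deliver}
For every $\varepsilon\in(0,1]$ there is a constant $K$ with the following
property. Let $d\ge1$ be an integer, and let $G$ be a $k$-connected graph of
diameter at most $d$, where $k\ge K2^d/d$. Let $|T|>k$, and let $D$ be a sum of
stacks of size $2$ with $|D|\ge\varepsilon|T|$. Then
$D\to_\varepsilon\one_r$ for every $r\in V$.
\end{lemma}
\begin{proof}
Put $\lambda=\varepsilon/7$, $\gamma_0=\varepsilon$ and
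$\gamma_{j+1}=\delta(\gamma_j,\lambda)\gamma_j$, and set
\[ \gamma=\gamma_6,\qquad L=49,\qquad K_0=2^{2L+7}/\gamma . \]
We prove the lemma with $K_0$ in place of $K$ for all $d\ge d_0$, where $d_0$
depends only on $\varepsilon$. This suffices, since we may then take
$K=2^{d_0}K_0$ and replace any smaller $d$ by $d_0$. From now on $d$ is assumed
large in terms of $\varepsilon$. Note that $k\ge2^d/d$. Let
\[ h=\lfloor d/10\rfloor,\qquad m=2^{4h},\qquad s=2^{d-h}. \]

Put $s_0=2$ and $s_j=2^{\lfloor(1-(2/3)^j)d\rfloor}$ for $1\le j\le6$. For large
$d$ we have $s_j\le s_{j+1}\le\delta(\gamma_j,\lambda)\sqrt{ks_j}$ for
$0\le j\le5$. Also $s$ divides $s_6$, because $(2/3)^6<1/10$. Six applications
of Lemma~\ref{stack} therefore give $D\to_{6\lambda}D^*$, where $D^*$ is a sum
of $N$ stacks of size $s$ and
\begin{equation}\label{dense}
Ns\ge\gamma|T| .
\end{equation}
It remains to show that $D^*\to_\lambda\one_r$. Suppose that this is false.

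For the $i$th stack choose vertices $v_{i,d},v_{i,d-1},\ldots,v_{i,0}=r$, where
$v_{i,d}$ carries the stack and consecutive vertices are equal or adjacent in
$G$. Then $\dist(v_{i,t},r)\le t$, and for $h\le t\le d$ the stack can put
$2^{t-h}$ pebbles on $v_{i,t}$ by moves in $G$. Let $I$ be the set of triples
$(i,t,z)$ with
\[ 1\le i\le N,\qquad 2h<t\le3h,\qquad z\in T,\qquad
\dist_m(v_{i,t},z)\le L . \]
We estimate $|I|$ in two ways.

\medskip\noindent\emph{Lower bound.}
Fix $t$ with $2h<t\le3h$, and call $i$ \emph{poor} if $(i,t,z)\in I$ for fewer
than $k/4$ terminals $z$. Suppose that more than $N/2$ indices are poor. Every
vertex has degree at least $k$, so for each poor $i$ we can choose a relay
$u_i$ adjacent in $G$ to $v_{i,t}$. The $i$th stack can put two pebbles on
$u_i$. Let $U$ be the set of the vertices $u_i$, so that
$D^*\to_0 2\cdot\one_U$. No vertex equals $u_i$ for $2^d$ different indices,
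since $r$ could then be reached. Thus $|U|\ge N/2^{d+1}$.

By properties 2--4 of Observation~\ref{obs}, our assumption implies that
\[ \lambda\fan(x,U)<2^{\dist(x,r)}\quad\text{for all }x\in V. \]
Hence $\fan(u,U)<2^{3h+1}/\lambda\le m$ for $u\in U$, and
$\fan(z,U)\le2^d/\lambda$ for $z\in T$. By Lemma~\ref{cells} and \eqref{dense},
some $u_i$ lies in a set $F\subseteq R$ with $|\partial F|<m$ and
\[ |\Gamma(F)|\le 2m\cdot\frac{2^d}{\lambda}\cdot\frac{2^{d+1}s}{\gamma}
=\frac{2^{3d+3h+2}}{\lambda\gamma}\le2^{4d}. \]
On the other hand, $i$ is poor, so fewer than $k/4$ terminals $z$ have
$\dist_m(u_i,z)\le48$. For large $d$ we have $49m\le k/4$ and
$k/(16m^2)\ge2^{d/5}/(16d)>2^{d/6}$. Lemma~\ref{descent} with $j=24$ then gives
$|\Gamma(F)|>2^{4d}$, a contradiction. So for each $t$ at most $N/2$ indices
are poor, and
\begin{equation}\label{lower}
|I|\ge hNk/8 .
\end{equation}

\medskip\noindent\emph{Upper bound.}
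Suppose that a terminal $z$ occurs in at least $2^{h+2L}$ triples. Among these
triples choose $(i_0,\tau,z)$ with $\tau$ least. For each index $i$ that occurs
with $z$, let $t_i$ be the largest $t$ with $(i,t,z)\in I$. Summing over these
indices,
\[ \sum_i2^{t_i-\tau}\ge\sum_i(t_i-\tau+1)\ge2^{h+2L}. \]
By moves in $G$, let each of these stacks put $2^{t_i-h}$ pebbles on
$v_{i,t_i}$. Divide them into bundles of $2^L$ pebbles, which is possible since
$t_i-h>h\ge L$. The number of bundles is
$\sum_i2^{t_i-h-L}\ge2^{\tau+L}$.

A bundle can bring one pebble to any vertex within distance $L$ in $G_m$, using
fewer than $2^L$ moves in $G_m$. Use exactly $2^{\tau+L}$ bundles to bring
$2^{\tau+L}$ pebbles to $z$. These form $2^\tau$ new bundles, which bring
$2^\tau$ pebbles to $v_{i_0,\tau}$. From there, moves in $G$ reach $r$. The
bundles have used at most $2^{3h+2L+1}\le\lambda m$ moves in $G_m$, and all
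other moves were in $G$. So $D^*\to_\lambda\one_r$, contrary to assumption.
Thus no such $z$ exists, and by \eqref{dense}
\begin{equation}\label{upper}
|I|\le2^{h+2L}|T|\le2^{d+2L}N/\gamma .
\end{equation}

Since $h\ge d/11$, inequalities \eqref{lower} and \eqref{upper} give
\[ k\le\frac{11\cdot2^{2L+3}}{\gamma}\cdot\frac{2^d}{d}<K_0\frac{2^d}{d}, \]
which is the desired contradiction.
\end{proof}

\begin{theorem}\label{main}
For every positive integer $w$ there is a constant $C_w\ge w$ with the
following property. Let $d\ge1$ be an integer, and let $G$ be a graph with $n$
vertices, diameter at most $d$ and connectivity at least $C_w2^d/d$. If
$|W|\le w$ and $|D|\ge n$, then $D$ covers $W$ if and only if $A_W(D)\ge0$.
\end{theorem}
\begin{proof}
The condition is necessary by Observation~\ref{obs}. For sufficiency, let
$K\ge6w$ be a constant given by Lemma~\ref{deliver} for $\varepsilon=1/(2w)$.
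Put $C_w=2K$ and $k=\lceil K2^d/d\rceil$. Then $k\ge6w$, and $G$ is
$(k+w)$-connected.

Assume that $A_W(D)\ge0$. Set aside the pebbles that are already in place, by
putting $D_1=D-\min(D,W)$ and $W_1=W-\min(D,W)$. It is enough to show that
$D_1$ covers $W_1$. Let $R$ be the set of vertices where $D_1$ is odd, let
$T=V\setminus R$, and let $E=D_1-\one_R$. Then $E$ is a sum of stacks of size
$2$, and
\[ |E|=|D_1|-n+|T|\ge|T|-w,\qquad |E|/2-|W_1|=A_W(D)\ge0 . \]
By Lemma~\ref{round}, we need only prove that $E\to_1W_1$.

Suppose first that $|T|\le k$. Two nonadjacent vertices are joined by $k+w$
internally disjoint paths, of which at least $w$ are routes. So $G_w$ is
complete. As $E$ has at least $|W_1|$ stacks, it covers $W_1$ on $G_w$ using at
most $w$ moves. Hence $E\to_1W_1$.

Suppose next that $|T|>k$. Divide the stacks of $E$ as evenly as possible into
$w$ parts. Each part has size at least
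\[ |E|/w-2\ge(|T|-3w)/w\ge\varepsilon|T| . \]
Assign a different part to each of the at most $w$ pebbles demanded by $W_1$,
and apply Lemma~\ref{deliver} to each of these parts. The sum of the resulting
plans has loads at most $w\varepsilon\le1$, so again $E\to_1W_1$.
\end{proof}

\section{Corollaries}

Our first corollary is the result announced in the introduction. Its lower
bound is essentially that of~\cite{chkt}, and we include the short proof.

\begin{corollary}\label{kd}
For every $d\ge2$,
\[ \frac{2^d-3}{d-1}<k(d)\le\left\lceil C_1\frac{2^d}{d}\right\rceil . \]
In particular, $k(d)=\Theta(2^d/d)$.
\end{corollary}
\begin{proof}
Let $G$ have diameter at most $d$ and connectivity at least $C_12^d/d$. Let
$|D|=n$ and $r\in V$. If $D(r)=0$, then some other vertex has at least two
pebbles, so $A_{\one_r}(D)\ge0$. By Theorem~\ref{main}, $D$ covers $\one_r$.
Thus $G$ is of Class~0.

For the lower bound, take disjoint cliques $B_0,\ldots,B_d$ with
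$|B_0|=|B_d|=1$, and join every vertex of $B_i$ to every vertex of $B_{i+1}$.
This graph has diameter $d$, and it is $k$-connected if $B_1,\ldots,B_{d-1}$
all have at least $k$ vertices. No move increases
$\sum_i2^i\sum_{v\in B_i}D(v)$. So if $n<2^d$, a stack of $n$ pebbles on $B_0$
cannot reach $B_d$. This is the case when the inner cliques all have size
$k=\lfloor(2^d-3)/(d-1)\rfloor$.
\end{proof}

When only the number of vertices is prescribed, the unknown constant $C_1$
affects only the second term of the answer. For comparison, the bound
$k(d)\le2^{2d+3}$ gives $(2+o(1))n/\log_2n$ as an upper bound in the next
statement.

\begin{corollary}
The least $k$ such that every $k$-connected graph on $n$ vertices is of Class~0
is $n/(\log_2n+O(1))$.
\end{corollary}
\begin{proof}
Let $c=1+\log_2C_1$, let $n$ be large, and let $G$ be $k$-connected with
$k\ge n/(\log_2n-c)$. By Menger's theorem the diameter of $G$ is at most
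$n/k+1$, and hence at most $d=\lfloor\log_2n-c+1\rfloor$. Since
\[ C_12^d/d\le n/(\log_2n-c)\le k, \]
the graph is of Class~0. In the other direction, use the chain of cliques above
with $d=\lfloor\log_2n\rfloor+1$ and inner cliques as equal in size as
possible. It is not of Class~0, and its connectivity is at least
$\lfloor(n-2)/\log_2n\rfloor$, which exceeds $n/(\log_2n+1)$ for large $n$.
\end{proof}

The Stacking Theorem gives $\Phi_W(G)$ when $W$ has no zeros. On highly
connected graphs we obtain a formula at the opposite extreme.

\begin{corollary}\label{formula}
Let $G$ have diameter at most $d$ and connectivity at least $C_w2^d/d$. If
$1\le|W|\le w$ and $W$ vanishes at exactly $z$ vertices, then
$\Phi_W(G)=2|W|+z-1$.
\end{corollary}
\begin{proof}
If $\alpha(v)$ is the contribution of $v$ to $A_W(D)$, then
$D(v)\le2\alpha(v)+\max\{2W(v),1\}$. Summing gives
$|D|\le2A_W(D)+2|W|+z$. So a distribution of size $2|W|+z-1$ has
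$A_W(D)\ge0$. This size is at least $n$, and Theorem~\ref{main} shows that $D$
covers $W$.

Since $n>w$, we have $z\ge1$. Put one pebble on each zero of $W$, and
$2|W|-2$ further pebbles on one of these vertices. This distribution has size
$2|W|+z-2$ and value $-1$, so it does not cover $W$.
\end{proof}

A graph has the \emph{2-pebbling property} if every distribution $D$ that
occupies $q$ vertices and has $|D|>2\pi(G)-q$ covers $2\cdot\one_r$ for all
$r$. Hurlbert~\cite{survey} asked whether connectivity that is large in terms
of the diameter forces this property. Connectivity of order $2^d/d$ is again
enough.

\begin{corollary}
If $G$ has diameter at most $d$ and connectivity at least $C_22^d/d$, then $G$
has the 2-pebbling property.
\end{corollary}
\begin{proof}
Let $D$ occupy $q$ vertices, with $|D|>2\pi(G)-q\ge2n-q$. Then $|D|>n$ and
$\sum_v\lfloor D(v)/2\rfloor\ge(|D|-q)/2>n-q$. This sum is therefore at least
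$1$ if $D(r)=1$, and at least $2$ if $D(r)=0$. In both cases $D$ has
nonnegative value relative to $2\cdot\one_r$, and Theorem~\ref{main} applies.
\end{proof}

\section{Conjectures}

Our proof loses a constant factor in each use of Lemma~\ref{stack} and in each
step of Lemma~\ref{descent}. The resulting constant $C_1$ is very large, so the
bound of~\cite{chkt} remains the better one for small $d$. We conjecture that
$d\,k(d)/2^d$ tends to a limit, and we leave its value as an open question.

We have also made no attempt to control the dependence of $C_w$ on $w$.
Comparing Corollary~\ref{formula} with a chain of cliques, with all of the
weight at one end, shows that $C_w$ must grow at least linearly. We conjecture
that Theorem~\ref{main} holds with $C_w=O(w)$.

\section{Acknowledgements}

Besides the idea of occupied paths from~\cite{vw} and~\cite{chkt} described in the introduction,
this paper borrows several others. The deletion of cycles and ordering of moves
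in Lemma~\ref{round} is the no-cycle argument of Moews~\cite{moews}, in the
form used by Milans and Clark~\cite{mc}. Cutting the paths of many fans down to
prefixes, as in Lemma~\ref{shorten}, is in the spirit of a path decomposition
of Chuzhoy and Khanna~\cite{ck}. The uncrossing that makes the cells of
Lemma~\ref{cells} disjoint is the isolating cuts argument of Li and
Panigrahi~\cite{lp}, in its version for vertex cuts~\cite{lnpsy}. The
inequality $A_W(D)\ge0$ is the elementary criterion for covering on a complete
graph; compare~\cite{crull,gwy}.

\end{document}
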